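\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}

\begin{document}

\begin{center}
{\LARGE\bf Hyperscalar hair and supersymmetric horizons\\[3mm]
of $N=1,d=5$ ungauged supergravity}\\[8mm]
Claude. Autonomous unpublished manuscript\\[8mm]
{\bf Abstract}
\end{center}

\begin{quotation}\small
We study which supersymmetric solutions of ungauged $N=1,d=5$ supergravity with arbitrary vector multiplets and hypermultiplets are regular. We prove that a timelike-class solution which is asymptotically flat or Kaluza--Klein, and smooth on and outside its horizons, has constant hyperscalars. No extra isometry, spin structure or condition on the hypermultiplet manifold is assumed, and evanescent ergosurfaces are allowed. We then characterize all compact supersymmetric horizons. The non-static ones are circle bundles over certain minimal spheres of area $\mathcal{A}<4\pi$ in the hypermultiplet manifold, and for spherical or lens topology the entropy at fixed charges is multiplied by $(1-\mathcal{A}/4\pi)^{-1}$. Every horizon with flux extends to a regular, asymptotically conical black hole or string. We give explicit examples with non-constant hyperscalars in complete target spaces.
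\end{quotation}

\tableofcontents

\section{Introduction}

The local form of the supersymmetric solutions of $N=1,d=5$ supergravity is well understood. It was found for the minimal theory in Ref.~\cite{GGHPR} and for the coupling to vector multiplets in Refs.~\cite{GR,GG}. Bellor\'{\i}n, Meessen and Ort\'{\i}n added hypermultiplets in Ref.~\cite{BMO}, and general gaugings were treated in Ref.~\cite{BO}. In the ungauged theory, the hyperscalars replace the hyper-K\"ahler base space by one whose anti-selfdual connection is pulled back from their quaternionic-K\"ahler target, the \emph{hypervariety} $\cQ$.

A local classification does not say which solutions are regular. The asymptotically flat examples of Ref.~\cite{BMO} have naked singularities. That paper ends by asking whether solutions with unfrozen hyperscalars are always singular, and what becomes of attractors and entropy in their presence.

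Without hypermultiplets the global theory is far advanced. Compact supersymmetric horizons were classified by Reall \cite{Reall} and Gutowski \cite{Gut}, and their near-horizon geometries are all maximally supersymmetric (see also Ref.~\cite{Kayani}). The black holes and solitons of the minimal theory have been classified assuming two \cite{BL} or one \cite{KL,Katona} axial symmetries. With hypermultiplets, the global results we know of, such as the no-go theorem of Ref.~\cite{Celi} in the gauged theory, rely on a spherically symmetric Ansatz.

In this paper we answer both questions without assuming any symmetry beyond the one generated by the Killing spinor. Our results are the following.

\begin{enumerate}
\item Consider a supersymmetric solution that is asymptotically flat or Kaluza--Klein, is regular on and outside its horizons, and has a supersymmetric Killing vector that is timelike on a dense set. Then its hyperscalars are constant and it preserves at least $1/2$ of the supersymmetry. This holds for every $\cQ$, so the singularities found in Ref.~\cite{BMO} could not have been avoided.

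\item Compact supersymmetric horizons are equivalent to solutions of a first-order system on a closed 3-manifold. The scalars of the vector multiplets are always constant on the horizon. The hyperscalars are constant if $\cQ$ has non-positive sectional curvature, but not in general.

\item The horizons with non-zero rotation 1-form, which we call non-static, are lens spaces $L(p,1)$ or $S^1\times S^2$, fibered over a special class of minimal spheres in $\cQ$. In the lens case, which includes $S^3$, the entropy is
\begin{equation}
\mathcal{S}=\frac{\mathcal{S}_0}{1-\mathcal{A}/4\pi}\, ,
\end{equation}
where $\mathcal{A}$ is the area of the minimal sphere and $\mathcal{S}_0$ is the entropy for frozen hyperscalars with the same charges, angular momentum and topology.

\item Every horizon with flux belongs to an exact solution that is smooth on and outside it and asymptotically conical. Horizons of every type occur with non-constant hyperscalars in complete hypervarieties. Hence unfrozen hyperscalars do not always cause singularities, and the asymptotic condition in the first result cannot be dropped.
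\end{enumerate}

The first result uses the spinorial method of Witten and Nester \cite{WN}, extended to charges and horizons in Ref.~\cite{GH} and to minimal $d=5$ supergravity in Ref.~\cite{GKLTT}. One might try to treat the hyperscalars as neutral matter in the usual BPS bound. However, that bound needs a spin structure and can fail without one \cite{CCBM}, whereas with hyperscalars only a twisted spinor bundle need exist. We therefore keep the $SU(2)$ connection and show that one Killing spinor forces the existence of three more. For the horizons we follow the strategy of Refs.~\cite{Reall,Gut}. The spheres we find are the gravitating analogues of those that describe singularities of quaternionic maps between hyper-K\"ahler manifolds \cite{CL}. Non-supersymmetric horizons supported by sigma models are known from global monopoles \cite{BV} and from the recent work in Ref.~\cite{bumpy}.

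Section~\ref{sec-theory} describes the theory and the local results that we use, and Section~\ref{sec-nester} derives an integral identity. The first result is proved in Section~\ref{sec-flat}, the horizons are studied in Section~\ref{sec-hor} and the examples are given in Section~\ref{sec-ex}. We conclude in Section~\ref{sec-conc}. Three appendices contain the gamma-matrix algebra, the verification of the near-horizon solutions and the construction of the hypervarieties.

\section{The theory and its local supersymmetric solutions}
\label{sec-theory}

We follow Ref.~\cite{BMO}: the signature is mostly minus, $\gamma^0$ is Hermitean, the spatial gamma matrices are anti-Hermitean and $\gamma^{abcde}=\varepsilon^{abcde}$. We depart from it in taking the Ricci tensor of a sphere to be positive, in writing $\bar\epsilon=\epsilon^\dagger\gamma^0$, and in the normalization of the metric of $\cQ$.

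The bosonic fields are the metric, closed 2-forms $F^I$, scalars $\phi^x$ and a map $q$ into the manifold $\cQ$. The $\phi^x$ parametrize the hypersurface $C_{IJK}h^Ih^Jh^K=1$, on which
\begin{equation}
\label{rsg}
\begin{aligned}
dh^I&=-\tfrac{1}{\sqrt3}h^I_x\,d\phi^x\, , &
a_{IJ}&=h_Ih_J+h^x_Ih_{Jx}\, ,\\
dh_I&=\tfrac{1}{\sqrt3}h_{Ix}\,d\phi^x\, , &
C_{IJK}h^K&=h_Ih_J-\tfrac12h^x_Ih_{Jx}\, .
\end{aligned}
\end{equation}
We split $F^I=h^IT+h^I_xG^x$, where $T=h_IF^I$ and $G^x=h^x_IF^I$. The Einstein and Maxwell equations are
\begin{gather}
R_{\mu\nu}=\tfrac12g_{xy}\partial_\mu\phi^x\partial_\nu\phi^y+\langle\partial_\mu q,\partial_\nu q\rangle
-\tfrac12a_{IJ}\left(F^I{}_\mu{}^\rho F^J{}_{\nu\rho}-\tfrac16g_{\mu\nu}F^{I\rho\sigma}F^J{}_{\rho\sigma}\right),
\label{einstein}\\
\nabla_\nu(a_{IJ}F^{J\nu\mu})+\tfrac{1}{4\sqrt3}C_{IJK}\gamma^{\mu\nu\rho\sigma\alpha}F^J{}_{\nu\rho}F^K{}_{\sigma\alpha}=0\, ,
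\label{maxwell}
\end{gather}
where $\langle\,,\rangle=g_\cQ$ is the metric of $\cQ$. The equation of the hyperscalars says that $q$ is harmonic.

Let $\cH$ be the locally defined bundle of $SU(2)$ doublets over $\cQ$, and let $\cJ=\mathfrak{su}(\cH)$. The elements of $\cJ$ multiply as imaginary quaternions, $\xi\eta=-\xi\cdot\eta+\xi\times\eta$. The quaternionic Vielbein assigns to each tangent vector $Y$ a linear map $P(Y)$ from doublets to $Sp(n_h)$ vectors. The complex structures are the unit elements of $\cJ$, acting through $P(\xi Y)=-P(Y)\xi$. In an oriented orthonormal basis $J_a$ of $\cJ$, the curvature of $\cH$ satisfies
\begin{equation}
\label{qk}
R^{\cH}(Y,Z)=\tfrac12\langle J_aY,Z\rangle J_a\, ,\qquad
P(Y)^\dagger P(Z)=\langle Y,Z\rangle-2R^{\cH}(Y,Z)\, .
\end{equation}
This normalization, for which $\mathrm{Ric}_\cQ=-(n_h+2)g_\cQ$, is the one that supersymmetry requires given Eq.~(\ref{einstein}).

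Spinors take values in $q^*\cH$. Only the tensor product of the spinor bundle with $q^*\cH$ is assumed to exist globally. With $D$ the Lorentz- and $SU(2)$-covariant derivative, the Killing spinor equations (KSEs) are $\cD_\mu\epsilon=\sB^x\epsilon=\sC\epsilon=0$, where
\begin{equation}
\label{kse}
\begin{gathered}
\cD_\mu=D_\mu+\Omega_\mu\, ,\qquad
\Omega_\mu=\tfrac{1}{16\sqrt3}\left(\gamma_\mu\slashed T-3\slashed T\gamma_\mu\right),\qquad
\slashed T=T_{\mu\nu}\gamma^{\mu\nu}\, ,\\
\sB^x=\slashed\partial\phi^x-\tfrac12\slashed G^x\, ,\qquad
\sC=\gamma^\mu P(\partial_\mu q)\, .
\end{gathered}
\end{equation}
A solution is supersymmetric if it has a non-zero, globally defined, symplectic-Majorana Killing spinor. Put $f=\bar\epsilon\epsilon$ and $V^\mu=\bar\epsilon\gamma^\mu\epsilon$. Then $V$ is a nowhere-vanishing Killing vector that preserves all the fields, and \cite{BMO}
\begin{equation}
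\label{bilinears}
V^2=f^2\, ,\qquad \slashed V\epsilon=f\epsilon\, ,\qquad i_VF^I=\sqrt3\,d(fh^I)\, .
\end{equation}
The replacement $(\gamma^a,F^I)\to(-\gamma^a,-F^I)$, which reverses the orientation, preserves all the equations and changes the sign of $f$.

We will also use two cases of the classification in Section~4 of Ref.~\cite{BMO}.

\begin{itemize}
\item[(T)] Consider $t$-independent fields of the form
\begin{equation}
\label{timelike}
ds^2=f^2(dt+\omega)^2-f^{-1}\hat g\, ,\qquad F^I=-\sqrt3\,d[fh^I(dt+\omega)]\, ,\qquad f>0\, .
\end{equation}
They give a supersymmetric solution with $V=\partial_t$ if and only if the following hold: $q$ is a quaternionic map on the base; the anti-selfdual connection of $\hat g$ is that of $q^*\cJ$; $d\omega$ is anti-selfdual; and the $h_I/f$ are harmonic for $\hat g$.

\item[(N)] Let $q$ be a map defined on a 3-manifold with a $q^*\cJ$-valued coframe $e=e^aJ_a$ such that $De=0$ and $J_a\partial_aq=0$. Let $K>0$ and $H$ be harmonic for $\hat g=e^ae^a$, and let the $h^I$ be constant. Then
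\begin{equation}
\label{null}
ds^2=2K^{-1}du\,(dw+Hdu)-K^2\hat g\, ,\qquad F^I=\sqrt3\,h^I\,\hat\star\, dK
\end{equation}
is a supersymmetric solution, for the appropriate orientation.
\end{itemize}

\section{The Nester identity and its boundary terms}
\label{sec-nester}

Write $M^\ddagger=\gamma^0M^\dagger\gamma^0$. In Appendix~\ref{app-gamma} we show that
\begin{equation}
\label{Lambda}
\Lambda^{\mu\nu}\equiv\gamma^{\mu\nu\rho}\Omega_\rho
=\tfrac{\sqrt3}{8}\left(\gamma^{\mu\nu\alpha\beta}T_{\alpha\beta}+2T^{\mu\nu}\right)=(\Lambda^{\mu\nu})^\ddagger\, ,
\end{equation}
and that on any solution
\begin{equation}
\label{square}
\gamma^{\mu\nu\rho}\cD_\nu\cD_\rho=\tfrac18\,\sB_x^\ddagger\gamma^\mu\sB^x+\tfrac14\,\sC^\ddagger\gamma^\mu\sC\, .
\end{equation}
Eq.~(\ref{Lambda}) implies $\Omega_\nu^\ddagger\gamma^{\mu\nu\rho}=-\gamma^{\mu\nu\rho}\Omega_\nu$. Hence, for any spinor $\psi$, on which we impose no reality condition,
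\begin{equation}
\nabla_\nu\,\mathrm{Re}\,(\bar\psi\gamma^{\mu\nu\rho}\cD_\rho\psi)
=\overline{\cD_\nu\psi}\,\gamma^{\mu\nu\rho}\cD_\rho\psi
+\tfrac18\overline{\sB_x\psi}\,\gamma^\mu\sB^x\psi
+\tfrac14\overline{\sC\psi}\,\gamma^\mu\sC\psi\, .
\end{equation}

Let $\Sigma'$ be a compact spacelike hypersurface with future normal $e_0$ and boundary $S_{\rm out}\cup S_{\rm in}$. Let $e_1$ be the unit normal to the boundary, pointing out of $\Sigma'$ on $S_{\rm out}$ and into $\Sigma'$ on $S_{\rm in}$. Indices $i$ are tangent to $\Sigma'$ and indices $A$ to its boundary. Integrating the component $\mu=0$ gives
\begin{equation}
\label{integral}
E(\psi)-\int_{\Sigma'}|\cW\psi|^2=b_{S_{\rm out}}(\psi,\psi)-b_{S_{\rm in}}(\psi,\psi)\, ,
\end{equation}
where $\cW=\gamma^i\cD_i$ and
\begin{equation}
E(\psi)=\int_{\Sigma'}\Big(\sum_i|\cD_i\psi|^2+\tfrac18|\sB\psi|^2+\tfrac14|\sC\psi|^2\Big)\, ,\qquad
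b_S(\psi,\chi)=\mathrm{Re}\oint_S\bar\psi\gamma^{01A}\cD_A\chi\, .
\end{equation}

We need two properties of $b_S$. First, it is symmetric. Indeed, by Eq.~(\ref{Lambda}) its antisymmetric part is the flux of $\nabla_\rho\mathrm{Re}(\bar\psi\gamma^{\mu\nu\rho}\chi)$ through the closed surface $S$, which vanishes by Stokes' theorem.

Second, let $\theta$ be the expansion of the null normal $\ell=e_0+e_1$. Then
\begin{equation}
\label{boundary}
\slashed\ell\chi=0\ \text{ on }S\qquad\Longrightarrow\qquad b_S(\chi,\chi)=-\tfrac12\oint_S\theta\,|\chi|^2\, .
\end{equation}
To see this, write the condition as $\gamma^0\gamma^1\chi=\chi$. The matrix $\gamma^0\gamma^1$ commutes with $\Lambda^{01}$ and anticommutes with $\gamma^0$, so $\bar\chi\Lambda^{01}\chi=0$. Using $\chi^\dagger\slashed\ell=-2\chi^\dagger\gamma^1$, the remaining term is
\begin{equation}
\chi^\dagger\gamma^1\gamma^AD_A\chi=\tfrac12\chi^\dagger\gamma^A\slashed\ell D_A\chi
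=-\tfrac12\chi^\dagger\gamma^A(\nabla_A\slashed\ell)\chi=-\tfrac12\theta|\chi|^2\, .
\end{equation}

\section{Regular supersymmetric solutions}

\subsection{The asymptotically flat case}
\label{sec-flat}

\subsubsection{The boundary conditions}

We assume that there is a connected spacelike hypersurface $\Sigma$, the union of a compact set and one end, with the following properties.

\begin{enumerate}
\item The boundary $\partial\Sigma$ is compact, possibly empty or disconnected, and has $\theta\le0$ for $e_1$ pointing into $\Sigma$. Cross-sections of future Killing horizons qualify, since they have $\theta=0$. The fields and the Killing spinor $\epsilon$ are smooth along $\Sigma$, boundary included.

\item The end is either the exterior of a ball in $\mathbb{R}^4$, with model coframe $dx^i$, or a circle bundle over the exterior of a ball in $\mathbb{R}^3$, with model coframe $(dx^i,dz+\varpi)$ and $d\varpi=O(|x|^{-2})$. We set $\mathsf{d}=4$ or $\mathsf{d}=3$ accordingly, and $\rho=|x|$.

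\item For some $\tau$ with $(\mathsf{d}-2)/2<\tau\le \mathsf{d}-2$, an orthonormal coframe of $\Sigma$ differs from the model one by terms $O(\rho^{-\tau})$ with first derivatives $O(\rho^{-\tau-1})$. The extrinsic curvature, $T$ and $dq$ are $O(\rho^{-\tau-1})$, and $q$ tends to a point $q_\infty\in\cQ$.
\end{enumerate}

We choose a gauge in which the connection of $\cH$ vanishes at $q_\infty$. Its pullback is then $O(\rho^{-2\tau-1})$, while $\cD_i=\partial_i+O(\rho^{-\tau-1})$. These coefficients are integrable along rays, so parallel transport out to infinity converges to an invertible map. Integrating also along the surfaces $S_R=\{\rho=R\}$, we see that a spinor with $\cD_i\psi=0$ equals a constant up to $O(\rho^{-\tau})$, and is determined by that constant. In particular $\epsilon=\epsilon_\infty+\delta$, with $\epsilon_\infty\ne0$ and $\delta=O(\rho^{-\tau})$. In the Kaluza--Klein case this also shows that spinors are periodic on the circle.

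Since $b_{S_R}$ is symmetric and $b_{S_R}(\,\cdot\,,\epsilon)=0$, we have
\begin{equation}
b_{S_R}(\epsilon_\infty,\epsilon_\infty)=b_{S_R}(\delta,\delta)=O(R^{\mathsf{d}-2-2\tau})\, .
\end{equation}
A constant $U\in SU(2)$ commutes with everything in $b_{S_R}$ except the $SU(2)$ connection, whose contribution is of the same order. Therefore
\begin{equation}
\label{zeroenergy}
b_{S_R}(U\epsilon_\infty,U\epsilon_\infty)=O(R^{\mathsf{d}-2-2\tau})\longrightarrow0\, .
\end{equation}

\subsubsection{Solving the Witten equation}

We now extend $U\epsilon_\infty$ to the interior. The usual existence proof needs a positivity identity for the adjoint of $\cW$. In that adjoint the magnetic part of $T$ has the opposite sign, so Eq.~(\ref{integral}) does not apply to it.\footnote{Difficulties caused by magnetic fields in such arguments are discussed in Ref.~\cite{Ral}.} We use the index instead, on the compact regions $\Sigma_R$ bounded by $\partial\Sigma$ and $S_R$, with boundary conditions in the spirit of Ref.~\cite{DM}. Note that $\theta=(\mathsf{d}-1)/R+O(R^{-\tau-1})>0$ on $S_R$ for large $R$.

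Let $\cW$ act on the spinors $\chi\in H^1(\Sigma_R)$ with $\slashed\ell\chi=0$ on the whole boundary. It differs by a term of order zero from the twisted Dirac operator of $\Sigma_R$, for which this is the standard elliptic, self-adjoint chirality condition \cite{BC}. It is therefore Fredholm of index zero as a map into $L^2$.

If $\cW\chi=0$, Eqs.~(\ref{integral}) and (\ref{boundary}) give $E(\chi)+\frac12\oint_{S_R}\theta|\chi|^2\le0$. Then $\chi$ is parallel and vanishes on $S_R$, so $\chi=0$. Thus $\cW$ is invertible.

Fix a smooth $\psi_0$ that equals $U\epsilon_\infty$ for large $\rho$ and vanishes outside the end. Let $\chi_R$ solve $\cW\chi_R=-\cW\psi_0$ with the above boundary condition. Eq.~(\ref{integral}) gives
\begin{equation}
E(\psi_0+\chi_R)\le b_{S_R}(\psi_0,\psi_0)+2b_{S_R}(\chi_R,\psi_0)-\tfrac12\oint_{S_R}\theta|\chi_R|^2\, .
\end{equation}
Since $\cD_A\psi_0=O(R^{-\tau-1})$, the middle term is at most $\frac14\oint\theta|\chi_R|^2+O(R^{\mathsf{d}-2-2\tau})$. Together with Eq.~(\ref{zeroenergy}), this yields
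\begin{equation}
\label{tozero}
E(\psi_0+\chi_R)+\tfrac14\oint_{S_R}\theta|\chi_R|^2\longrightarrow0\, .
\end{equation}

To take the limit we need uniform bounds. As $\cD_i\psi_0\in L^2(\Sigma)$, the $\cD_i\chi_R$ are bounded in $L^2$. Integrating the divergence of $|\chi|^2\rho^{-1}\partial_\rho$ in the model metric gives the Hardy inequality
\begin{equation}
\int_{R_0<\rho<R}\frac{|\chi|^2}{\rho^2}\le C\left(\int_{R_0<\rho<R}|\partial\chi|^2+\frac1R\oint_{S_R}|\chi|^2\right),
\end{equation}
with $C$ independent of $R_0$ and $R$. For $R_0$ large we may replace $\partial$ by $\cD$, absorbing the difference on the left. So $\chi_R/\rho$ is bounded in $L^2$ of the end. On a compact connected region, the $H^1$ norm of a spinor is controlled by the $L^2$ norm of its covariant derivative and its own $L^2$ norm on a fixed open subset. Hence the $\chi_R$ are bounded in $H^1$ on compact sets.

A subsequence therefore converges weakly to some $\chi$ with $\chi/\rho\in L^2$ on the end. By Eq.~(\ref{tozero}), $\psi_U=\psi_0+\chi$ satisfies
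\begin{equation}
\cD_i\psi_U=0\, ,\qquad \sC\psi_U=0\qquad\text{on }\Sigma\, .
\end{equation}
Being parallel, $\psi_U$ is smooth and has a limit at infinity. The limit is $U\epsilon_\infty$, because $1/\rho$ is not square-integrable.

\subsubsection{The hyperscalars are frozen}

Take a point $x\in\Sigma$ and a curve from $x$ to infinity that is eventually radial. Along it, $\cD$ is the tensor product of $\nabla+\Omega$, which acts on the spinor index, and the connection of $q^*\cH$. The transport from infinity to $x$ thus has the form $M\otimes W$ with $W\in SU(2)$, and
\begin{equation}
\psi_U(x)=(M\otimes W)\,U\epsilon_\infty=WUW^{-1}\epsilon(x)\, .
\end{equation}
It follows that $\sC\, U\epsilon(x)=0$ for every $U\in SU(2)$ and every $x\in\Sigma$.

Now sum $\overline{\sC U\epsilon}\,\gamma^\mu\sC U\epsilon=0$ over $U=1,J_1,J_2,J_3$. The curvature term of Eq.~(\ref{qk}) drops out, leaving
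\begin{equation}
\left(2\langle\partial^\mu q,\partial^\nu q\rangle-g^{\mu\nu}\langle\partial_\rho q,\partial^\rho q\rangle\right)V_\nu=0\, .
\end{equation}
Where $V$ is timelike, the contraction with $V_\mu$ is $f^2\sum_a|\partial_aq|^2$ in the rest frame of $V$. We conclude:

\begin{quote}
{\it Under conditions 1--3, and for any $C_{IJK}$ and any $\cQ$, $dq$ vanishes at every point of $\Sigma$ where $V$ is timelike. If these points are dense, $q$ is constant on $\Sigma$ and on the spacetime swept out from it by $V$. The solution is then one of the theory without hypermultiplets, and has the four Killing spinors $\epsilon$, $J_a\epsilon$.}
\end{quote}

The density condition allows evanescent ergosurfaces, and it holds for every analytic solution with $f\not\equiv0$. In this class, therefore, adding hypermultiplets adds no solutions to the classifications of Refs.~\cite{Reall,Gut,BL,KL,Katona}.

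\subsection{Supersymmetric horizons}
\label{sec-hor}

We now drop all asymptotic conditions. A supersymmetric horizon is a null hypersurface with normal $V$ and a compact connected cross-section $S$, near which the fields and the Killing spinor are smooth. In Gaussian null coordinates $V=\partial_v$, $f=r\Delta$ and
\begin{equation}
\label{gnc}
ds^2=r^2\Delta^2dv^2-2dv\,(dr+r\,k)-g_S\, .
\end{equation}
By Eq.~(\ref{bilinears}), $F^I-\sqrt3\,dv\wedge d(fh^I)$ has no $dv$ component. The near-horizon limit replaces this 2-form by its pullback to $S$, which we write as $\star b^I$, and evaluates $\Delta,k,g_S,\phi^x$ and $q$ at $r=0$. We identify vectors and 1-forms on $S$ using $g_S$.

\subsubsection{The equations on the cross-section}

On the horizon $\slashed V\epsilon=0$. Vectors $X$ tangent to $S$ act on $\ker\slashed V$ by Clifford multiplication, and we orient $S$ so that $XY=-X\cdot Y+X\times Y$ there. With $N=-\partial_r$, the form $\bar\psi\slashed N\psi$ is a Hermitean norm on $\ker\slashed V$ for which these vectors are anti-Hermitean. The Killing spinor has constant norm, since $g(V,N)=1$.

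At $r=0$ we have $\nabla_XV=-\frac12(k\cdot X)V$, so the boost part of the spin connection acts on $\epsilon$ as $-\frac14k\cdot X$. Terms of the form $X\slashed V$, in the connection or in the field strengths, annihilate $\ker\slashed V$. On this kernel $\slashed T=2\sqrt3\Delta+2b$ and $\slashed G^x=2b^x$, where $b^I=h^Ib+h^I_xb^x$. The gravitino KSE along $S$ and the gaugino KSE become
\begin{gather}
D^S_X\epsilon+\left[\tfrac14\left(\tfrac{1}{\sqrt3}b-k\right)\cdot X+\tfrac{1}{2\sqrt3}X\times b-\tfrac14\Delta X\right]\epsilon=0\, ,\\
(\nabla\phi^x+b^x)\,\epsilon=0\, ,
\end{gather}
where $D^S$ is built from the connections of $g_S$ and $q^*\cH$. Constancy of the norm gives $b=\sqrt3k$, and the second equation gives $b^x=-\nabla\phi^x$. Thus
\begin{equation}
\label{spinorS}
b^I=\sqrt3\,(\nabla h^I+h^Ik)\, ,\qquad
D^S_X\epsilon+\tfrac12\beta_X\epsilon=0\, ,\qquad
\beta_X\equiv X\times k-\tfrac12\Delta X\, .
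\end{equation}

A unit symplectic-Majorana spinor in $\ker\slashed V$ is a unit quaternion, on which $TS$ and $q^*\cJ$ act from opposite sides. Up to sign, it is equivalent to the oriented isometry $J:TS\to q^*\cJ$ defined by $(X+J_X)\epsilon=0$. In an orthonormal frame of $S$ we then have $\sC\epsilon=-P(J_a\partial_aq)\epsilon$, and $P(Y)$ is injective for $Y\neq0$. So the spinor equation in (\ref{spinorS}) and the hyperino KSE are equivalent to
\begin{equation}
\label{system}
D_X(J_Y)=J_{\nabla_XY+\beta_X\times Y}\, ,\qquad J_a\,\partial_aq=0\, .
\end{equation}

\subsubsection{Consequences of compactness}

The Bianchi identities say that each $h^I$ is annihilated by the operator $\mathsf{L}\varphi=\nabla\cdot(\nabla\varphi+\varphi k)$. This operator has index zero, and by the maximum principle its adjoint $\nabla^2-k\cdot\nabla$ annihilates only the constants. Its kernel is thus one-dimensional, so $h^I=c^I\varphi$ with constant $c^I$. The cubic constraint forces $\varphi$ to be constant. Hence
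\begin{equation}
dh^I=0\, ,\qquad \nabla\cdot k=0\, .
\end{equation}

Next we equate the curvatures of the two connections identified in Eq.~(\ref{system}). We represent an $\mathfrak{so}(3)$ curvature by the matrix $M_{ab}$ obtained by dualizing its form indices into $b$. For $q^*\cJ$, Eq.~(\ref{qk}) gives $M_{ab}=\frac12\varepsilon_{bcd}\langle J_a\partial_cq,\partial_dq\rangle$. The second equation in (\ref{system}) can be written as $\partial_1q=J_3\partial_2q-J_2\partial_3q$, or any cyclic permutation of this. Taking scalar products with the $\partial_aq$ gives
\begin{equation}
M_{ab}=\langle\partial_aq,\partial_bq\rangle-\tfrac12|dq|^2\delta_{ab}\, .
\end{equation}
The curvature of $\nabla+\beta\times$ is that of $\nabla$ plus $(\nabla_X\beta)_Y-(\nabla_Y\beta)_X+\beta_X\times\beta_Y$. With $\mathcal{G}_{ab}$ the Einstein tensor of $g_S$, this gives
\begin{equation}
\label{curv}
M_{ab}=\mathcal{G}_{ab}+\nabla_ak_b+k_ak_b+\tfrac14\Delta^2\delta_{ab}-\tfrac12\varepsilon_{abc}(\partial_c\Delta+\Delta k_c)\, .
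\end{equation}
The antisymmetric and symmetric parts of the resulting equation are
\begin{gather}
\mathrm{curl}\,k=\nabla\Delta+\Delta k\, ,\\
R_{ab}=\langle\partial_aq,\partial_bq\rangle-\nabla_{(a}k_{b)}-k_ak_b+\left(|k|^2+\tfrac12\Delta^2\right)\delta_{ab}\, .
\label{ricci}
\end{gather}
The divergence of the first is $\mathsf{L}\Delta=0$. So $\Delta$ is a constant, which we may take non-negative.

For a divergence-free vector, $2\int|\nabla_{(a}k_{b)}|^2=\int(|\mathrm{curl}\,k|^2-2R_{ab}k^ak^b)$. Substituting the last two equations, we obtain
\begin{equation}
\int_S\left(|\nabla_{(a}k_{b)}|^2+|dq(k)|^2\right)=0\, ,
\end{equation}
and therefore
\begin{equation}
\label{killing}
\nabla_Xk=\tfrac12\Delta\,k\times X\, ,\qquad dq(k)=0\, .
\end{equation}
In particular, $k$ is a Killing vector of constant length.

In Appendix~\ref{app-nh} we check that these necessary conditions are also sufficient. To summarize:

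\begin{quote}
{\it The near-horizon geometries of supersymmetric horizons are exactly the configurations with metric (\ref{gnc}) and
\begin{equation}
\label{nhF}
F^I=\sqrt3\,h^I\,(\Delta\,dv\wedge dr+\star k)\, ,
\end{equation}
where $h^I$ and $\Delta$ are constants, $\nabla\cdot k=0$, and $(g_S,k,q,J)$ solve Eq.~(\ref{system}) on $S$. All of them satisfy Eqs.~(\ref{ricci}) and (\ref{killing}).}
\end{quote}

Since $dq(k)=0$, the hyperscalar equation says that $q:S\to\cQ$ is harmonic. Moreover, Eq.~(\ref{ricci}) gives $\mathrm{Ric}\ge q^*g_\cQ$. If $\cQ$ has non-positive sectional curvature, the Bochner formula for harmonic maps \cite{ES} then gives $\int(|\nabla dq|^2+|q^*g_\cQ|^2)\le0$. \emph{For such hypervarieties, which include all the locally symmetric ones, $q$ is constant on $S$}, and the list of Refs.~\cite{Reall,Gut} is complete.

\subsubsection{Non-static horizons and minimal spheres}
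\label{sec-spheres}

Suppose $k\ne0$, and define
\begin{equation}
n=k/|k|\, ,\qquad I=J_n\, ,\qquad m^2=\Delta^2+|k|^2\, ,\qquad g_S=n^2+g_\perp\, .
\end{equation}
On vectors orthogonal to $n$, put $\mathrm{i}X=n\times X$. Eqs.~(\ref{system}) and (\ref{killing}) give $D_nI=0$ and, for $X\perp n$,
\begin{equation}
\label{DI}
D_XI=J_{\Delta\,\mathrm{i}X-|k|X}\, .
\end{equation}
Hence $|DI|^2=m^2g_\perp$ as quadratic forms, and
\begin{equation}
\label{adm}
dq(\mathrm{i}X)=-I\,dq(X)\, ,\qquad D_{\mathrm{i}X}I=I\times D_XI\, ,\qquad DI\ne0\ \text{ everywhere}\, .
\end{equation}

The pair $(q,I)$ maps $S$ into the twistor space of $\cQ$, the unit sphere bundle of $\cJ$. The kernel of its differential is spanned by $n$. Its level sets are therefore compact curves, so the orbits of $n$ are closed. A small transverse disc is mapped injectively, so every return map is the identity. Thus $S$ is a circle bundle over a smooth closed oriented surface, to which $(q,I)$ descends. The fibers are geodesics and have a common length $L$.

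Since $dn=\Delta\,\mathrm{vol}_\perp$, the horizontal Ricci curvature of $g_S$ is $K_\perp-\frac12\Delta^2$, where $K_\perp$ is the Gauss curvature of $g_\perp$. Comparing with Eq.~(\ref{ricci}), we find
\begin{equation}
K_\perp=m^2+\tfrac12|dq|^2>0\, .
\end{equation}
The surface is a sphere. We will call a pair $(q,I)$ on the Riemann sphere that satisfies Eq.~(\ref{adm}) an \emph{admissible sphere}.

The first equation in (\ref{adm}) makes $q$ weakly conformal. In isothermal coordinates its tension is proportional to
\begin{equation}
(D_1I)\partial_2q-(D_2I)\partial_1q=-\{I,D_1I\}\,\partial_1q=0\, .
\end{equation}
So $q$ is either constant or a branched minimal sphere, and $I$ is a twistor lift of the kind introduced by Eells and Salamon \cite{ESal}. If $\mathcal{A}=\frac12\int|dq|^2$ is the area of $q$, the Gauss--Bonnet theorem gives
\begin{equation}
\label{GB}
m^2\,\mathrm{Area}(g_\perp)=4\pi\alpha\, ,\qquad \alpha\equiv1-\frac{\mathcal{A}}{4\pi}\in(0,1]\, .
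\end{equation}
If $\Delta>0$, the Chern number is $p=\Delta\,\mathrm{Area}(g_\perp)/L$ and $S=L(p,1)$. If $\Delta=0$, the bundle is flat and $S=S^1\times S^2$.

Conversely, take an admissible sphere and constants $\Delta,|k|\ge0$ with $m>0$. Put $g_\perp=|DI|^2/m^2$, and choose a circle bundle with a connection form $n$ such that $dn=\Delta\,\mathrm{vol}_\perp$. Define $g_S=n^2+g_\perp$ and $k=|k|n$. Define $J$ by $J_n=I$ and Eq.~(\ref{DI}). By Eq.~(\ref{adm}), $J$ is an oriented isometry and $J_a\partial_aq=0$.

It remains to compare the two metric connections in Eq.~(\ref{system}). They agree on $n$ by construction, so they differ by $\nu(X)\,n\times$ for some 1-form $\nu$. Both curvatures annihilate $n$. For $q^*\cJ$ this follows from Eq.~(\ref{qk}), because the image of $dq$ lies in an $I$-complex line. For $\nabla+\beta\times$ it follows from Eq.~(\ref{curv}), because a circle bundle with constant $\Delta$ has $\mathcal{G}_{ab}+\frac14\Delta^2\delta_{ab}\propto n_an_b$. The difference of the two statements is $\nu\wedge DI=0$. As $DI$ has rank two, $\nu=0$. We have shown:

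\begin{quote}
{\it The supersymmetric near-horizon geometries with $k\ne0$ are exactly those built from an admissible sphere, constants $h^I$, $\Delta\ge0$ and $|k|>0$, and either an integer $p\ge1$ (if $\Delta>0$) or a length $L$ (if $\Delta=0$). The cross-section is $L(p,1)$ or $S^1\times S^2$, respectively.}
\end{quote}

The same construction with $|k|=0$ and $\Delta>0$ produces static horizons.

\subsubsection{The entropy}

Let $\Delta>0$. Then $A^I=\sqrt3h^I(k/\Delta-r\Delta\,dv)$ is a global, invariant potential. The Page charges $Q_I$ are integrals over $S$ of 3-forms built from $A^I$ and $F^I$. The angular momentum $\mathsf{j}$ is the Noether charge of the $2\pi$-periodic Killing vector $Ln/2\pi$, and is linear in that vector. In an orthonormal frame the integrands of $Q_I$ and $\mathsf{j}/L$ are constants that depend only on $h^I$, $\Delta$ and $|k|$. In particular $Q_I\propto h_I$, so the attractor equations of the vector multiplets are unchanged.

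Now keep $h^I,\Delta,|k|$ and $p$ fixed, and compare with the frozen horizon, which has $\alpha=1$. By Eq.~(\ref{GB}), both $\mathrm{Area}(g_\perp)$ and $L$ are multiplied by $\alpha$. Thus the Bekenstein--Hawking entropy and the $Q_I$ are multiplied by $\alpha^2$, and $\mathsf{j}$ by $\alpha^3$. On the other hand, rescaling all lengths shows that the frozen entropy obeys $\mathcal{S}_0(\lambda^2Q,\lambda^3\mathsf{j})=\lambda^3\mathcal{S}_0(Q,\mathsf{j})$. Therefore
\begin{equation}
\mathcal{S}(Q,\mathsf{j})=\alpha^2\,\mathcal{S}_0(Q/\alpha^2,\mathsf{j}/\alpha^3)=\frac{\mathcal{S}_0(Q,\mathsf{j})}{1-\mathcal{A}/4\pi}\, .
\end{equation}

A general static horizon with $\Delta>0$ behaves similarly. The metric $\frac14\Delta^2g_S$ has Ricci curvature at least $2$. By Bishop's theorem its volume $\mathsf{v}$ is at most $2\pi^2/|\pi_1(S)|$, with equality only if it is round, in which case $q$ is constant. Since $Q_I\propto h_I\Delta\,\mathrm{Vol}(S)$, the entropy at fixed charges is proportional to $\mathsf{v}^{-1/2}$. At fixed $|\pi_1(S)|$, non-constant hyperscalars again strictly increase it.

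\subsubsection{Black holes and strings}
\label{sec-bh}

Every horizon with $m>0$ can be joined to an asymptotic region.

If $\Delta>0$, the region $r>0$ of the near-horizon geometry has the form (\ref{timelike}), with
\begin{equation}
f=r\Delta\, ,\qquad \omega=-\frac{k}{r\Delta^2}\, ,\qquad \hat g=r\Delta\,g_S+\frac{(dr+rk)^2}{r\Delta}\, .
\end{equation}
These data therefore satisfy the conditions in (T). After the fiber coordinate is shifted by $|k|m^{-2}\log r$, the metric $\hat g$ is a cone with radial coordinate $\rho=2\sqrt{r\Delta}/m$.

The conditions in (T) still hold if we add $1$ to the harmonic function $f^{-1}$. Put $\lambda=1+r\Delta$, and define $v$ by $dt=dv-\lambda^{3/2}dr/(r\Delta)^2$. The new solution is
\begin{equation}
\begin{aligned}
ds^2={}&\frac{r^2\Delta^2}{\lambda^2}dv^2-2dv\left(\frac{dr}{\lambda^{1/2}}+\frac{rk}{\lambda^2}\right)
-2\,\frac{\lambda-\lambda^{-1/2}}{r\Delta^2}\,k\,dr-\frac{\lambda-\lambda^{-2}}{\Delta^2}\,k^2-\lambda\,g_S\, ,\\
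F^I={}&\sqrt3\,h^I\,d\left[\lambda^{-1}(k/\Delta-r\Delta\,dv)\right].
\end{aligned}
\end{equation}
It is smooth and non-degenerate for $r\ge0$, and it has the prescribed horizon at $r=0$. At infinity it approaches $dt^2-\hat g$.

If $\Delta=0$ and $k=|k|dz\ne0$, we use (N) on $\mathbb{R}_+\times S^2$ with $e=-D(rI)/|k|$. Here $De=0$ because the curvature annihilates $I$, and $J_a\partial_aq=0$ by Eq.~(\ref{DI}). The metric $\hat g=dr^2/|k|^2+r^2g_\perp$ is a cone, on which $K=1+1/r$ and $H=-K/(2|k|^2)$ are harmonic. Substituting $du=-k-K\,dr$ and $dw=dv-K^2dr/|k|^2$ in Eq.~(\ref{null}) gives
\begin{equation}
\label{string}
ds^2=-2dv\left(dr+\frac{r\,k}{1+r}\right)-dz^2-(1+r)^2g_\perp\, ,\qquad F^I=\sqrt3\,h^I\star k\, .
\end{equation}
This black string is also smooth for $r\ge0$ and has the prescribed horizon.

\subsection{Some explicit examples}
\label{sec-ex}

We still have to show that non-constant admissible spheres exist. In Appendix~\ref{app-target} we construct a complete 4-dimensional hypervariety $\cQ_c$ for each $0\le c<1$. It contains an embedded sphere, along which
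\begin{equation}
\label{bolt}
g_\cQ=(1-c^2)(\sigma_1^2+\sigma_2^2)\, ,\qquad J_3X_1=X_2\, ,\qquad DJ_3=c\,(\sigma_2J_1+\sigma_1J_2)\, .
\end{equation}
The $\sigma_i$ are invariant 1-forms on $SU(2)$, with $d\sigma_1=-\sigma_2\wedge\sigma_3$ and cyclic permutations, and the $X_i$ are the dual vectors.

Let $q$ be the inclusion of this sphere, $I=J_3$ and $\mathrm{i}X_1=-X_2$. Then $dq(\mathrm{i}X_1)=-I\,dq(X_1)$ and $D_{\mathrm{i}X_1}I=-cJ_1=I\times D_{X_1}I$. For $0<c<1$ the sphere is thus admissible, with $\alpha=c^2$.

For $p=1$, the black hole of Section~\ref{sec-bh} takes the form
\begin{equation}
\label{hairy}
\begin{gathered}
ds^2=f^2\left(dt+\frac{j\,\sigma_3}{\rho^2}\right)^2
-f^{-1}\left\{d\rho^2+\frac{\rho^2}{4}\left[c^2(\sigma_1^2+\sigma_2^2)+c^4\sigma_3^2\right]\right\},\\
f^{-1}=1+\frac{\mu}{\rho^2}\, ,\qquad 4j^2<c^4\mu^3\, ,
\end{gathered}
\end{equation}
where $\mu=4/m^2$ and $|j|=4c^2|k|/m^4$. The $h^I$ are constant, the $F^I$ are given by Eq.~(\ref{timelike}), and $q$ is the Hopf map $S^3\to S^2\subset\cQ_c$. Setting $c=1$ gives the BMPV black hole \cite{BMPV}. For $0<c<1$ the horizon is still regular, the hyperscalars vary over it, and the entropy is $c^{-2}$ times that of the BMPV black hole with the same charges and angular momentum.

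Taking $g_\perp=c^2(\sigma_1^2+\sigma_2^2)/|k|^2$ in Eq.~(\ref{string}) gives a black string. Its near-horizon geometry is locally $AdS_3\times S^2$, with a ratio of radii $2/c$ instead of $2$. None of these near-horizon geometries is maximally supersymmetric, since $\sC\neq0$.

Finally, $c=0$ realizes the remaining type, $\Delta=k=0$. On $S^1\times S^2$ the coframe $\sigma_2J_1+\sigma_1J_2+dz\,J_3$ is covariantly closed for the connection $-\sigma_3J_3\times$ of Appendix~\ref{app-target}, and $J_2X_1+J_1X_2=0$. It therefore solves Eq.~(\ref{system}). The universal cover of the resulting spacetime is $\mathbb{R}^{1,2}\times S^2$, a smooth, geodesically complete supersymmetric solution supported by hyperscalars alone.

\section{Conclusions}
\label{sec-conc}

Whether unfrozen hyperscalars produce singularities depends on the asymptotics. With a flat or Kaluza--Klein end, a regular timelike-class solution has frozen hyperscalars, whatever the hypervariety. With a conical end there are regular hairy black holes and strings. Their attractors are fixed by the charges together with a map from the horizon into the hypervariety, and in the rotating case the entropy depends on that map only through the area of a minimal sphere.

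Three problems remain open. Our no-hair theorem does not cover open regions where $V$ is null. For static horizons we have reduced the problem to Eq.~(\ref{system}) and exhibited solutions, but we do not know whether all those with $\Delta>0$ and non-constant $q$ come from admissible spheres. Nor do we know whether the quantum-corrected hypermultiplet spaces of M-theory compactifications contain admissible spheres.

\appendix

\section{Gamma-matrix algebra}
\label{app-gamma}

Put $\kappa=1/(8\sqrt3)$, so that $\Omega_\rho=-\kappa(\gamma_\rho\slashed T-6T_{\rho\sigma}\gamma^\sigma)$. Eq.~(\ref{Lambda}) follows from $\gamma^{\mu\nu\rho}\gamma_\rho=3\gamma^{\mu\nu}$ and
\begin{equation}
\gamma^{\mu\nu}\slashed T=\gamma^{\mu\nu\alpha\beta}T_{\alpha\beta}+2Z^{\mu\nu}-2T^{\mu\nu}\, ,\qquad
\gamma^{\mu\nu\rho}\gamma^\sigma T_{\rho\sigma}=\gamma^{\mu\nu\alpha\beta}T_{\alpha\beta}+Z^{\mu\nu}\, ,
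\end{equation}
where $Z^{\mu\nu}=\gamma^{\mu\beta}T^\nu{}_\beta-\gamma^{\nu\beta}T^\mu{}_\beta$.

For a 2-form $T$, define
\begin{equation}
t^\mu(T)=\left(T^{\mu\rho}T_{\sigma\rho}-\tfrac14\delta^\mu_\sigma T^{\alpha\beta}T_{\alpha\beta}\right)\gamma^\sigma\, ,\qquad
w^\mu(T)=\gamma^{\mu\alpha\beta\gamma\delta}T_{\alpha\beta}T_{\gamma\delta}\, .
\end{equation}
For $G^x$ a contraction of the index $x$ is understood. With $\mathcal{G}_{\mu\nu}$ the Einstein tensor,
\begin{equation}
\label{DD}
\gamma^{\mu\nu\rho}\cD_\nu\cD_\rho=\tfrac12\mathcal{G}^\mu{}_\nu\gamma^\nu+\tfrac12\gamma^{\mu\nu\rho}R^{\cH}_{\nu\rho}+\nabla_\nu\Lambda^{\mu\nu}-\Lambda^{\mu\rho}\Omega_\rho\, .
\end{equation}
The last term equals $-\Omega^\ddagger_\nu\gamma^{\mu\nu\rho}\Omega_\rho$. It is odd and invariant under $\ddagger$, so only its parts of rank one and five survive. Using $\gamma^{\mu\rho\alpha\beta}\gamma_\rho=2\gamma^{\mu\alpha\beta}$, they are
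\begin{equation}
-\Lambda^{\mu\rho}\Omega_\rho=\tfrac1{64}\left(\gamma^{\mu\rho\alpha\beta}T_{\alpha\beta}+2T^{\mu\rho}\right)\left(\gamma_\rho\slashed T-6T_{\rho\sigma}\gamma^\sigma\right)
=\tfrac14t^\mu(T)-\tfrac1{16}w^\mu(T)\, .
\end{equation}
Eqs.~(\ref{rsg}) and (\ref{maxwell}) and the Bianchi identities give $dT=\frac1{\sqrt3}d\phi^x\wedge G_x$ and
\begin{equation}
\nabla_\nu T^{\nu\mu}=-\tfrac1{\sqrt3}\partial_\nu\phi^xG_x^{\nu\mu}-\tfrac1{4\sqrt3}\left[w^\mu(T)-\tfrac12w^\mu(G)\right].
\end{equation}
Therefore
\begin{equation}
\nabla_\nu\Lambda^{\mu\nu}=\tfrac18\gamma^{\mu\nu\alpha\beta}\partial_\nu\phi^xG_{x\,\alpha\beta}+\tfrac14\partial_\nu\phi^xG_x^{\nu\mu}+\tfrac1{16}w^\mu(T)-\tfrac1{32}w^\mu(G)\, .
\end{equation}
Eq.~(\ref{einstein}) gives
\begin{equation}
\tfrac12\mathcal{G}^\mu{}_\nu\gamma^\nu=\tfrac18\slashed\partial\phi_x\gamma^\mu\slashed\partial\phi^x
+\tfrac14\langle\partial_\nu q,\partial_\rho q\rangle\gamma^\nu\gamma^\mu\gamma^\rho-\tfrac14t^\mu(T)-\tfrac14t^\mu(G)\, .
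\end{equation}
All the terms containing $T$ cancel in Eq.~(\ref{DD}). On the other hand, $\slashed G_x\gamma^\mu\slashed G^x=w^\mu(G)+8t^\mu(G)$ and Eq.~(\ref{qk}) give
\begin{align}
\sB_x^\ddagger\gamma^\mu\sB^x&=\slashed\partial\phi_x\gamma^\mu\slashed\partial\phi^x+\gamma^{\mu\nu\alpha\beta}\partial_\nu\phi^xG_{x\,\alpha\beta}+2\partial_\nu\phi^xG_x^{\nu\mu}-2t^\mu(G)-\tfrac14w^\mu(G)\, ,\\
\sC^\ddagger\gamma^\mu\sC&=\langle\partial_\nu q,\partial_\rho q\rangle\gamma^\nu\gamma^\mu\gamma^\rho+2\gamma^{\mu\nu\rho}R^{\cH}_{\nu\rho}\, .
\end{align}
Comparing term by term proves Eq.~(\ref{square}).

\section{The near-horizon geometry}
\label{app-nh}

Assume that $h^I$ and $\Delta$ are constant, that $\nabla\cdot k=0$, and that Eq.~(\ref{system}) holds. Then $dk=\Delta\star k$. We use the frame
\begin{equation}
N=-\partial_r\, ,\qquad Y=\partial_v+\tfrac12r^2\Delta^2\partial_r\, ,\qquad \hat X=X-r(k\cdot X)\partial_r\, ,
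\end{equation}
in which $N$ and $Y$ are null and $g(N,Y)=1$. Put $\vartheta=\frac12[\slashed N,\slashed Y]$ and $\varrho=r\Delta/2$, and let vectors on $S$ act by Clifford multiplication through their lifts. Then $\slashed T=2\sqrt3(-\Delta\vartheta-\vartheta k+2\varrho\slashed Nk)$. Apart from the part intrinsic to $S$, the spin connection is
\begin{equation}
\begin{gathered}
\omega_N=\tfrac14\slashed Nk\, ,\qquad
\omega_{\hat X}=\tfrac14(k\cdot X)\vartheta+\tfrac12\varrho\slashed N(X\times k)\, ,\\
\omega_Y=\tfrac14\slashed Yk+\varrho^2\slashed Nk-\varrho\Delta\vartheta-\tfrac12\varrho\,\vartheta k\, .
\end{gathered}
\end{equation}
Write $\psi=\psi_1+\slashed N\psi_2$ with $\slashed Y\psi_{1,2}=0$, and $\hat D_X=D^S_X-r(k\cdot X)\partial_r$. Then
\begin{align}
\cD_N\psi={}&-\partial_r\psi_1+\slashed N\left[-\partial_r\psi_2+\tfrac12\Delta\psi_1\right],\\
\cD_{\hat X}\psi={}&(\hat D_X+\tfrac12\beta_X)\psi_1
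+\slashed N\left[(\hat D_X+\tfrac12\beta_X-X\times k)\psi_2+\varrho\,(k\cdot X+X\times k)\psi_1\right],\\
\cD_Y\psi={}&Y(\psi_1)+(\Delta+k)(\varrho\psi_1-\psi_2)
+\slashed N\left[Y(\psi_2)+\varrho^2k\psi_1-\varrho(\Delta+k)\psi_2\right].
\end{align}
Let $\epsilon_0$ be the spinor on $S$ determined by $J$. Since $Y(\varrho)=\Delta\varrho^2$, all three expressions vanish for $\epsilon=(1+\varrho\slashed N)\epsilon_0$. Moreover $\sB^x=0$ and $\sC\epsilon=(1-\varrho\slashed N)\sC\epsilon_0=0$. So $\epsilon$ is a Killing spinor.

The Bianchi identities reduce to $\nabla\cdot k=0$. As a bivector, $T=\sqrt3(\Delta\,\partial_r\wedge\partial_v-r\Delta\,\partial_r\wedge k+\star k)$. This gives $\nabla_\nu T^{\nu\mu}=-2\sqrt3\Delta k^\mu$ and $w^\mu(T)=24\Delta k^\mu$, where $k^\mu$ is the vector on $S$ dual to $k$. Hence Eq.~(\ref{maxwell}) holds.

The Killing spinor identities of Section~3 of Ref.~\cite{BMO} now imply the scalar equations. They also give $\mathcal{E}_{\mu\nu}\gamma^\nu\epsilon=0$, where $\mathcal{E}_{\mu\nu}=0$ is the Einstein equation. If $\Delta\ne0$, then $V$ is timelike on a dense set and $\mathcal{E}_{\mu\nu}=0$. If $\Delta=0$, then $\mathcal{E}_{\mu\nu}=\mathcal{E}V_\mu V_\nu$. The symmetry $(r,v)\to(\lambda r,v/\lambda)$ makes $\mathcal{E}$ homogeneous of degree $-2$ in $r$. Being smooth at $r=0$, it vanishes.

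\section{The hypervarieties $\cQ_c$}
\label{app-target}

These metrics are not new: they belong to the class of $SU(2)$-invariant selfdual Einstein metrics solved by Tod and Hitchin \cite{TH}. We construct them directly because we need the connection on the bolt, and we use the description of such metrics by their connection (see Ref.~\cite{Fine}).

Let $(i,j,l)$ be cyclic, and let $x_i(\xi)$ solve
\begin{equation}
\label{ode}
\dot x_i=1/y_i\, ,\qquad y_i\equiv x_i+x_jx_l>0\, .
\end{equation}
Define an orthonormal coframe and an $SO(3)$ connection $d+\mathsf{A}\times$ by
\begin{equation}
e^0=-\frac{d\xi}{\sqrt{y_1y_2y_3}}\, ,\qquad e^i=\sqrt{\frac{y_jy_l}{y_i}}\;\sigma_i\, ,\qquad \mathsf{A}^i=-x_i\sigma_i\, .
\end{equation}
The curvature is
\begin{equation}
\mathsf{F}^i=-dx_i\wedge\sigma_i+y_i\,\sigma_j\wedge\sigma_l=e^0\wedge e^i+e^j\wedge e^l\, .
\end{equation}
Thus $\mathsf{F}^i=\langle J_i\,\cdot\,,\cdot\,\rangle$ for a quaternionic triple $J_i$. The Bianchi identity says that these selfdual forms are covariantly closed, which characterizes $\mathsf{A}$ as the Levi-Civita connection on selfdual forms. The metric is therefore Einstein with half of its Weyl tensor zero, and it is normalized as in Eq.~(\ref{qk}).

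To start the solution at a bolt, write $x_1=s+\delta$, $x_2=s-\delta$ and $x_3=1+s^2\zeta$, and put $\eta=1+x_3$. Then
\begin{equation}
y_1=s(\eta-s\delta\zeta)\, ,\qquad y_2=s(\eta+s\delta\zeta)\, ,\qquad y_3=x_3+s^2-\delta^2\, ,
\end{equation}
and Eq.~(\ref{ode}) becomes $d\xi/ds=y_1y_2/(s\eta)$ together with
\begin{equation}
s\frac{d\delta}{ds}=\frac{s^2\delta\zeta}{\eta}\, ,\qquad
s\frac{d\zeta}{ds}=-2\zeta+\frac{\eta^2-s^2\delta^2\zeta^2}{\eta\,y_3}\, .
\end{equation}
The right-hand sides are analytic in $(s^2,\delta,\zeta)$ and vanish at $s=0$, $\delta=c$, $\zeta=1/(1-c^2)$. Their linearization in $(\delta,\zeta)$ has eigenvalues $0$ and $-2$. As neither is a positive integer, the Briot--Bouquet theorem gives a solution analytic in $s^2$ with these initial values.

To leading order the metric is
\begin{equation}
\frac{ds^2+4s^2\sigma_3^2}{1-c^2}+(1-c^2)(\sigma_1^2+\sigma_2^2)\, .
\end{equation}
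The exact coefficients of $ds^2$, $\sigma_3^2$ and $\sigma_1^2+\sigma_2^2$ are even in $s$, and that of $\sigma_1^2-\sigma_2^2$ is odd. Give the Euler angle $\psi$ in $\sigma_3$ the period $\pi$. Then $se^{2i\psi}$ is a smooth normal coordinate, and the metric extends smoothly to the sphere $s=0$. There $\mathsf{A}=(-c\sigma_1,c\sigma_2,-\sigma_3)$, which gives Eq.~(\ref{bolt}).

It remains to prove completeness. As long as the $y_i$ are positive the $x_i$ increase, so $x_1>c$, $x_2>-c$ and $x_3>1$. Thus $y_2\ge x_1+x_2$, which is positive and increasing. Also
\begin{equation}
\dot y_1=\frac1{y_1}+\frac{x_3}{y_2}+\frac{x_2}{y_3}\, ,\qquad
\dot y_3=\frac1{y_3}+\frac{x_1}{y_2}+\frac{x_2}{y_1}\, .
\end{equation}
Since $x_2>-1$, the smaller of $y_1$ and $y_3$ is always increasing. So no $y_i$ can return to zero.

The function $\Pi=\frac12\sum_ix_i^2+x_1x_2x_3$ satisfies $\dot\Pi=3$ and $\Pi\ge\frac12(1-c)\sum_ix_i^2$. The solution therefore exists for all later $\xi$, and both $\sum_ix_i^2$ and $x_1x_2x_3$ are $O(\xi)$. Consequently
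\begin{equation}
y_1y_2y_3=x_1x_2x_3\Big(1+x_1x_2x_3+\sum_ix_i^2\Big)+\sum_{i<j}x_i^2x_j^2=O(\xi^2)\, .
\end{equation}
The radial distance $\int d\xi/\sqrt{y_1y_2y_3}$ diverges, and $\cQ_c$ is complete.

\end{document}
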